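\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\io}{\int_\Omega}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\title[A variational proof of the bifurcation diagram]{On the bifurcation diagram of the singular Gelfand equation in dimension two: a variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartolucci, Jevnikar and Wu proved that, on domains of first kind, the branch of solutions of the singular Gelfand equation through the origin is parametrized by the energy and bends exactly once. We give a short proof of their result which never linearizes the equation. Spectral theory and blow-up analysis are replaced by Jensen's inequality and by a single test function for the mean field functional.
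\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded, smooth and simply connected domain $\Omega\subset\R^2$, points $p_1,\dots,p_n\in\Omega$ and numbers $\alpha_1,\dots,\alpha_n>0$. This note concerns the Gelfand problem
\begin{equation}\tag{$L_\mu$}\label{L}
\begin{cases}
-\Delta v=\mu h(x)e^v & \text{in }\Omega,\\
v=0 & \text{on }\p\Omega,
\end{cases}
\qquad
h=\exp\Big(-4\pi\sum_{j=1}^n\alpha_jG_{p_j}\Big),
\end{equation}
where $\mu\in\R$ and $G_p$ is the Dirichlet Green function of $-\Delta$ with pole $p$. The weight behaves like $|x-p_j|^{2\alpha_j}$ at $p_j$ and is positive elsewhere in $\overline\Omega$. We fix $\gamma\in(0,1)$ with $h\in C^\gamma(\overline\Omega)$, and take solutions in $C^{2,\gamma}_0(\overline\Omega)$, the space of $C^{2,\gamma}$ functions vanishing on $\p\Omega$.

For $h\equiv1$, the parametrization of solutions by their mass $\mu\io e^v$ goes back to Suzuki and Nagasaki \cite{SN}, and Suzuki \cite{Suz} found a class of domains on which the branch bends only once. Bartolucci and Jevnikar \cite{BJ} then described the whole branch in terms of the energy. The singular case is due to Bartolucci, Jevnikar and Wu \cite{BJW}. These results rest on the spectrum of a linearized operator, as do the recent developments \cite{BJWW,BGJWW} for related problems. Our purpose is to prove the two theorems of \cite{BJW} by direct comparison of energies.

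\medskip

Both theorems are phrased through the mean field equation
\begin{equation}\tag{$MP_\lambda$}\label{MP}
\begin{cases}
-\Delta\psi=\dfrac{he^{\lambda\psi}}{\io he^{\lambda\psi}} & \text{in }\Omega,\\
\psi=0 & \text{on }\p\Omega.
\end{cases}
\end{equation}
For each $\lambda<8\pi$ it has exactly one solution $\psi_\lambda$, see Section \ref{sec:prelim}, whose energy is
\[
E_\lambda=\frac12\io|\nabla\psi_\lambda|^2 .
\]
Write $\ba=\sum_j\alpha_jp_j$ for the singular data. The next notion is taken from \cite{BJW}, and originates in \cite{CLMP} for $h\equiv1$.

\begin{dfn}
The pair $(\Omega,\ba)$ is a domain of first kind if $(MP_{8\pi})$ has no solution.
\end{dfn}

\begin{thm}[{\cite[Theorem 1.3]{BJW}}]\label{thm1}
On a domain of first kind, $\lambda\mapsto E_\lambda$ is a strictly increasing bijection from $(-\infty,8\pi)$ onto $(0,+\infty)$. Thus $E_\lambda\to0$ as $\lambda\to-\infty$ and $E_\lambda\to+\infty$ as $\lambda\to8\pi^-$.
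\end{thm}

Let $\Gamma$ be the branch through the origin, that is, the connected component of $(0,0)$ in the set of solutions $(\mu,v)\in\R\times C_0^{2,\gamma}(\overline\Omega)$ of \eqref{L}. The mass of a solution is $\lambda=\mu\io he^v$. Its energy is $\frac1{2\lambda^2}\io|\nabla v|^2$ if $\mu\ne0$, and $E_0$ if $\mu=0$.

\begin{thm}[{\cite[Theorem 1.4]{BJW}}]\label{thm2}
On a domain of first kind there is a homeomorphism $E\mapsto(\mu(E),v(E))$ from $(0,+\infty)$ onto $\Gamma$ such that $(\mu(E),v(E))$ has energy $E$ and:
\begin{enumerate}
\item \emph{(Asymptotics)} $\mu(E)\to-\infty$ as $E\to0^+$, and $\mu(E)\to0^+$ as $E\to+\infty$;
\item \emph{(Monotonicity)} for some $E_*>E_0$, the function $\mu(E)$ is strictly increasing on $(0,E_*]$ and strictly decreasing on $[E_*,+\infty)$.
\end{enumerate}
\end{thm}

\begin{rmk}
Apart from the uniqueness of $\psi_\lambda$, the proofs use only that $\Omega$ is smooth and bounded, and that $h\ge0$ is H\"older continuous and vanishes at no more than finitely many interior points. Hence they also apply to multiply connected domains whenever uniqueness holds, as in \cite[Remark 1.5]{BJW}.
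\end{rmk}

The main difficulty is to exclude a second bending point. In \cite{BJW} this is done by differentiating the branch twice, deriving an ODE for the quantity that governs the sign of $\dd\mu/\dd\lambda$, and invoking a sign result from \cite{BJ}. We argue instead that $\lambda\psi_\lambda$ is a global minimizer of the mean field functional. If $\mu$ does not drop below its current value as the mass increases a little, this minimality forces the solution to lie below every solution with the same or a larger $\mu$ (Proposition \ref{prop:key}). It follows at once that $\mu$, as a function of the mass, has no local minimum in $(0,8\pi)$.

The other steps become shorter as well. One application of Jensen's inequality gives the monotonicity of the energy and the limit $\mu\to0^+$, for which \cite{BJW} uses eigenfunction expansions and blow-up asymptotics respectively. An integration by parts replaces the approximation scheme for $\lambda\to-\infty$. The spectral method also yields analytic dependence on $\lambda$; this is not part of the two theorems and we do not reprove it.

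Several ingredients are classical. The convexity of the free energy in $\lambda$ is familiar from statistical mechanics \cite{CLMP}. That the slope of a variational bifurcation diagram detects stability is an old principle, see \cite{Mad}. Our test function is the one used to show that stable solutions of convex problems are minimal, see \cite[Chapter 1]{Dup}. To our knowledge, their combination in Proposition \ref{prop:key} has not been used for this problem before.

\medskip

Section \ref{sec:prelim} sets up the variational framework. Theorem \ref{thm1} is proved in Section \ref{sec:energy} and Theorem \ref{thm2} in Section \ref{sec:diagram}.

\section{Preliminaries and the variational setting}\label{sec:prelim}

Besides standard elliptic estimates we quote two results. The first is the Moser--Trudinger inequality \cite{Mos},
\begin{equation}\label{MT}
\log\io e^w\le\frac1{16\pi}\io|\nabla w|^2+C(\Omega),\qquad w\in H^1_0(\Omega).
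\end{equation}
It implies that $e^{w_k}\to e^w$ in every $L^q(\Omega)$, $q<\infty$, whenever $w_k\rightharpoonup w$ in $H^1_0(\Omega)$, and that weak solutions of \eqref{MP} belong to $C_0^{2,\gamma}(\overline\Omega)$. The second is the uniqueness theorem of Bartolucci and Lin, which is already needed to define $E_\lambda$.

\begin{thmA}[\cite{BL}; see also {\cite[Theorem 1.2]{BJL}}]
With $\Omega$ and $h$ as above and $0<\lambda<8\pi$, problem \eqref{MP} has at most one solution in $H^1_0(\Omega)$.
\end{thmA}

For $w\in H^1_0(\Omega)$ set
\[
Z(w)=\io he^w,\qquad J_\lambda(w)=\frac12\io|\nabla w|^2-\lambda\log Z(w).
\]

\begin{lemma}\label{lem:min}
For every $\lambda<8\pi$, problem \eqref{MP} has exactly one solution $\psi_\lambda$, and $u_\lambda:=\lambda\psi_\lambda$ minimizes $J_\lambda$ on $H^1_0(\Omega)$.
\end{lemma}

\begin{proof}
The case $\lambda=0$ is clear. For $\lambda\ne0$, a function $\psi$ solves \eqref{MP} if and only if $\lambda\psi$ is a critical point of $J_\lambda$. This functional is weakly lower semicontinuous. It is coercive by \eqref{MT} if $0<\lambda<8\pi$, and by Jensen's inequality $\log Z(w)\ge\log Z(0)+Z(0)^{-1}\io hw$ if $\lambda<0$. So it has a minimizer. There is no other critical point, by Theorem A if $\lambda>0$ and by strict convexity if $\lambda<0$.
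\end{proof}

We shall write
\[
Z_\lambda=Z(u_\lambda),\qquad \rho_\lambda=\frac{he^{u_\lambda}}{Z_\lambda},\qquad \mu_\lambda=\frac\lambda{Z_\lambda},\qquad f(\lambda)=\min J_\lambda=\lambda^2E_\lambda-\lambda\log Z_\lambda .
\]
Thus $\rho_\lambda=-\Delta\psi_\lambda$ is a probability density, and $(\mu_\lambda,u_\lambda)$ solves \eqref{L} with mass $\lambda$ and energy $E_\lambda$.

\begin{lemma}\label{lem:f}
The function $\lambda\mapsto Z_\lambda$ is nondecreasing, and for $b<c<8\pi$
\begin{equation}\label{eq:f}
f(c)-f(b)=-\int_b^c\log Z_\lambda\dd\lambda .
\end{equation}
\end{lemma}

\begin{proof}
For $s<t<8\pi$, the inequalities $f(t)\le J_t(u_s)$ and $f(s)\le J_s(u_t)$ read
\[
(t-s)\log Z_s\le f(s)-f(t)\le(t-s)\log Z_t .
\]
This gives the monotonicity. Summing over finer and finer partitions of $[b,c]$ gives \eqref{eq:f}.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\lambda_k<8\pi$ converge to $\lambda\in(-\infty,8\pi]$, with $E_{\lambda_k}$ bounded. Then a subsequence of $\psi_{\lambda_k}$ converges in $C^{2,\gamma}(\overline\Omega)$ to a solution of \eqref{MP}.
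\end{lemma}

\begin{proof}
Along a subsequence $\psi_{\lambda_k}\rightharpoonup\psi$ in $H^1_0(\Omega)$, so $\rho_{\lambda_k}\to he^{\lambda\psi}/Z(\lambda\psi)$ in every $L^q$, $q<\infty$. Hence $\psi$ solves \eqref{MP}, and $\psi_{\lambda_k}\to\psi$ in $C^1(\overline\Omega)$ by $W^{2,q}$ estimates. Then $\rho_{\lambda_k}$ converges in $C^\gamma(\overline\Omega)$, and Schauder estimates conclude.
\end{proof}

\section{The energy along the branch}\label{sec:energy}

In this section we prove Theorem \ref{thm1}.

\subsection{Monotonicity}
Consider the free energy $\Phi(\lambda)=\log Z_\lambda-\lambda E_\lambda$.

\begin{lemma}\label{lem:convex}
For all distinct $a,b<8\pi$,
\begin{equation}\label{eq:convex}
\Phi(a)>\Phi(b)+(a-b)E_b .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be either $\psi_a$ or $\psi_b$. The function $a\psi-u_b$ is not constant, since its Laplacian has integral $b-a\neq0$. By Jensen's inequality and $\rho_b=-\Delta\psi_b$,
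\[
\log\frac{Z(a\psi)}{Z_b}=\log\io e^{a\psi-u_b}\rho_b>\io(a\psi-u_b)\rho_b=a\io\nabla\psi\cdot\nabla\psi_b-2bE_b .
\]
Completing the square, we obtain
\[
\log Z(a\psi)-\frac a2\io|\nabla\psi|^2>\Phi(b)+(a-b)E_b-\frac a2\io|\nabla(\psi-\psi_b)|^2 .
\]
If $a\le0$, take $\psi=\psi_a$: the left side is $\Phi(a)$, and the last term may be dropped. If $a>0$, take $\psi=\psi_b$: the last term vanishes, and the left side is $-J_a(a\psi_b)/a\le-f(a)/a=\Phi(a)$.
\end{proof}

Adding \eqref{eq:convex} to the same inequality with $a$ and $b$ exchanged gives $(a-b)(E_a-E_b)>0$. So $E_\lambda$ is strictly increasing. In particular it is locally bounded, and Lemma \ref{lem:comp} together with uniqueness shows that $\lambda\mapsto\psi_\lambda$ is continuous from $(-\infty,8\pi)$ to $C^{2,\gamma}(\overline\Omega)$. Hence $u_\lambda$, $E_\lambda$ and $\mu_\lambda$ are continuous too.

The choices $(a,b)=(\lambda,0)$ and $(a,b)=(0,\lambda)$ in \eqref{eq:convex} also give
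\begin{equation}\label{eq:ZE}
\lambda(E_\lambda+E_0)\le\log\frac{Z_\lambda}{Z_0}\le2\lambda E_\lambda\qquad\text{for all }\lambda<8\pi .
\end{equation}

\subsection{Asymptotics}
If $E_\lambda$ stayed bounded as $\lambda\to8\pi^-$, Lemma \ref{lem:comp} would produce a solution of $(MP_{8\pi})$. On a domain of first kind we therefore have $E_\lambda\to+\infty$. The other limit comes with a rate.

\begin{lemma}\label{lem:minus}
There is a constant $C$ such that $|\lambda|E_\lambda\le C+\log(1+|\lambda|)$ for all $\lambda<0$.
\end{lemma}

\begin{proof}
Choose a smooth vector field $X$ on $\overline\Omega$ which equals the outer unit normal on $\p\Omega$ and vanishes near the points $p_j$. Then $|X|+|\Div X|\le Ch$. For $\lambda<0$ we have $u_\lambda\le0$ by the maximum principle, so $(he^{u_\lambda})^2\le Che^{u_\lambda}$. Moreover $\io|\nabla u_\lambda|^2=2\lambda^2E_\lambda\le2\lambda^2E_0$. The divergence theorem and the Cauchy--Schwarz inequality yield
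\[
|\p\Omega|=\io\Div(e^{u_\lambda}X)\le C\io he^{u_\lambda}(1+|\nabla u_\lambda|)\le CZ_\lambda^{1/2}(1+|\lambda|),
\]
with constants independent of $\lambda$. By \eqref{eq:ZE}, $2|\lambda|E_\lambda\le\log(Z_0/Z_\lambda)\le C+2\log(1+|\lambda|)$.
\end{proof}

Thus $E_\lambda\to0$ as $\lambda\to-\infty$. Since $E_\lambda$ is continuous and strictly increasing, Theorem \ref{thm1} is proved.

\section{The bifurcation diagram}\label{sec:diagram}

We now prove Theorem \ref{thm2}. We first determine the graph of $\lambda\mapsto\mu_\lambda$, and then transfer it to $\Gamma$.

\subsection{The shape of \texorpdfstring{$\mu_\lambda$}{mu}}
The key point is the following comparison principle. Its proof uses only that each $u_\lambda$ minimizes $J_\lambda$, and would be valid without Theorem A.

\begin{prop}\label{prop:key}
Let $0<b<c<8\pi$, and assume that $\mu_\lambda\ge\mu_b$ for all $\lambda\in[b,c]$. If $v$ solves \eqref{L} with $\mu\ge\mu_b$, then $u_b\le v$ in $\Omega$.
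\end{prop}

\begin{proof}
Put $m=\mu_b$ and $I(w)=\frac12\io|\nabla w|^2-mZ(w)$. We claim that
\begin{equation}\label{eq:claim}
I(w)\ge I(u_b)\qquad\text{for every }w\in H^1_0(\Omega)\text{ with }mZ(w)=c .
\end{equation}
Indeed, since $Z(w)=c/m$ and $Z(u_b)=b/m$,
\[
I(w)=J_c(w)+c\log\frac cm-c,\qquad I(u_b)=f(b)+b\log\frac bm-b .
\]
From $J_c(w)\ge f(c)$ and \eqref{eq:f} we get
\[
I(w)-I(u_b)\ge\int_b^c\Big(\log\frac\lambda m-\log Z_\lambda\Big)\dd\lambda=\int_b^c\log\frac{\mu_\lambda}m\dd\lambda\ge0,
\]
which is \eqref{eq:claim}.

Suppose now that $\phi=(u_b-v)^+$ is not identically zero. Test the equations of $u_b$ and $v$ with $\phi$ and subtract. As $\mu\ge m$, and $v=u_b-\phi$ wherever $\phi>0$,
\[
\io|\nabla\phi|^2=\io h(me^{u_b}-\mu e^v)\phi\le m\io he^{u_b}(1-e^{-\phi})\phi\le m\io he^{u_b}\phi^2 .
\]
Using the equation of $u_b$ once more, we find for every $t>0$
\begin{align*}
I(u_b+t\phi)-I(u_b)&=\frac{t^2}2\io|\nabla\phi|^2-m\io he^{u_b}\big(e^{t\phi}-1-t\phi\big)\\
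&\le-m\io he^{u_b}\Big(e^{t\phi}-1-t\phi-\frac{t^2\phi^2}2\Big)<0 .
\end{align*}
But $mZ(u_b+t\phi)$ increases continuously from $b$ to $+\infty$ as $t$ runs over $[0,+\infty)$, so it equals $c$ for some $t>0$. This contradicts \eqref{eq:claim}.
\end{proof}

The graph of $\mu_\lambda$ is now obtained in three steps.

\medskip

\noindent\textbf{Step 1.} \emph{On $(-\infty,0]$, $\mu_\lambda$ increases strictly from $-\infty$ to $0$.}

For $a<b\le0$, Lemma \ref{lem:f} gives $\mu_a=a/Z_a\le a/Z_b<b/Z_b=\mu_b$. Likewise $\mu_\lambda\le\lambda/Z_0\to-\infty$ as $\lambda\to-\infty$.

\medskip

\noindent\textbf{Step 2.} \emph{$\mu_\lambda\to0^+$ as $\lambda\to8\pi^-$.}

For $\lambda>0$, \eqref{eq:ZE} gives $0<\mu_\lambda\le\lambda Z_0^{-1}e^{-\lambda E_\lambda}$, and $E_\lambda\to+\infty$ by Theorem \ref{thm1}.

\medskip

\noindent\textbf{Step 3.} \emph{There is $\lambda_*\in(0,8\pi)$ such that $\mu_\lambda$ is strictly increasing on $[0,\lambda_*]$ and strictly decreasing on $[\lambda_*,8\pi)$.}

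Let $0<a<c<8\pi$, and suppose that the minimum of $\mu_\lambda$ over $[a,c]$ is attained at an interior point $b$. Proposition \ref{prop:key} with $v=u_a$ gives $u_b\le u_a$. Hence $b=\mu_bZ_b\le\mu_aZ_a=a$, which is absurd. As $\mu_\lambda$ is continuous, it follows that
\begin{equation}\label{eq:qc}
\mu_b>\min\{\mu_a,\mu_c\}\qquad\text{whenever }0<a<b<c<8\pi .
\end{equation}
On $(0,8\pi)$ the function $\mu_\lambda$ is positive and tends to $0$ at both ends, so it has a maximum point $\lambda_*$. Taking $c=\lambda_*$ in \eqref{eq:qc} shows that it is strictly increasing on $(0,\lambda_*)$. Taking $a=\lambda_*$ shows that it is strictly decreasing on $(\lambda_*,8\pi)$. Continuity takes care of the endpoints.

\subsection{Proof of Theorem \ref{thm2}}
The curve $\mathcal C=\{(\mu_\lambda,u_\lambda):\lambda<8\pi\}$ is connected and contains $(0,0)$, so $\mathcal C\subset\Gamma$. Conversely, the mass $\lambda=\mu Z(v)$ is a continuous function on $\Gamma$ which vanishes exactly at $(0,0)$, and at every other point $v/\lambda$ solves \eqref{MP}. As the domain is of first kind, the mass never equals $8\pi$. By connectedness it is less than $8\pi$ on all of $\Gamma$, and then $(\mu,v)=(\mu_\lambda,u_\lambda)$ by Lemma \ref{lem:min}. Thus $\Gamma=\mathcal C$, and $\lambda\mapsto(\mu_\lambda,u_\lambda)$ is a homeomorphism from $(-\infty,8\pi)$ onto $\Gamma$, whose inverse is the mass.

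By Theorem \ref{thm1}, $\lambda\mapsto E_\lambda$ has a continuous increasing inverse $\lambda(E)$ defined on $(0,+\infty)$. Set
\[
(\mu(E),v(E))=(\mu_{\lambda(E)},u_{\lambda(E)}),\qquad E_*=E_{\lambda_*}>E_0 .
\]
This is a homeomorphism onto $\Gamma$, and $(\mu(E),v(E))$ has energy $E$. Assertion (1) follows from Steps 1 and 2, and assertion (2) from Steps 1 and 3. \qed

\end{document}
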